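\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\tilde U}
\newcommand{\V}{\tilde V}
\newcommand{\W}{\tilde W}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newenvironment{proof}{\paragraph{Proof.}}{\hfill$\square$\medskip}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\begin{document}
\title{Simplicial Cohomology of Orbifolds:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moerdijk and Pronk attached a simplicial set $S$ to a triangulated orbifold
$\M$, and showed that $S$ computes the cohomology of $\M$ with any local
coefficients. We give a short proof of their theorem. It rests on the fact that
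two lifts of a simplex which agree at a point also agree on the segment from
that point to a vertex of maximal isotropy. From this we obtain the cochains of
$S$ as the global sections of an explicit acyclic resolution.
\end{abstract}

\section*{Introduction.}

An orbifold, in the sense of Satake \cite{Sa}, is locally the quotient of a
Euclidean space by a finite group, and its sheaf cohomology remembers these
groups. For instance, the quotient of a ball by a linear action of $G$ has the
cohomology of $G$, although its underlying space is contractible. A
triangulation of the underlying space therefore does not suffice for computing
the cohomology. Moerdijk and Pronk \cite{MP} combined such a triangulation with
the isotropy groups into an explicit simplicial set $S$, and proved the
following.

\paragraph{Theorem.} {\it Let $S$ be the simplicial set of an orbifold $\M$ with
an adapted triangulation. Every locally constant sheaf $\A$ on $\M$ determines a
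local system $A$ on $S$, and $H^*(\M,\A)\cong H^*(S,A)$, naturally in $\A$.}

\medskip
The proof in \cite{MP} restricts Haefliger's groupoid of germs \cite{Ha} to
chosen lifts of the top-dimensional simplices, and identifies $S$ with the
components of the nerve of this restriction. We keep this idea, and replace the
two arguments that make it work.

The first shows that the components are simplices. In \cite{MP} this takes a
good refinement of the atlas, a good subdivision of the triangulation, a
filtration of the arrows by rank, and a gluing argument. We only show that the
components are star-shaped, which follows from unique path lifting
(Proposition~\ref{star}). No refinement or subdivision is made. We also obtain
an intrinsic description of the face maps of $S$, and hence their independence
of auxiliary choices, whose verification is omitted in \cite{MP}.

The second compares the cohomology of the nerve with that of $\M$. In \cite{MP}
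this uses a descent theorem for sheaves, quoted from Pronk's thesis, and the
spectral sequence of an \'etale groupoid, restricted to a closed subgroupoid. We
write down a resolution of $\A$ instead. Its model is the homogeneous bar
resolution with Shapiro's lemma, combined with the resolution attached to a
closed cover \cite[II.5.2]{Go}. It is an elementary instance of proper descent
\cite[\S5.3]{De}, but no descent theorem is used.

We know of no other proof of the theorem. Different combinatorial models for
orbifolds are provided by complexes of groups \cite{Ha2} and embedding
categories \cite[\S4]{Mo}. The triviality over a simplex of the bundle of chart
changes, which is our first step in Proposition~\ref{star}, is also used by
Becerra and Lupercio \cite[\S2.1]{BL} to glue vector bundles. We do not discuss
the remark on homotopy types made in the introduction of \cite{MP}.

Section~\ref{prel} contains the preliminaries, including proofs of what we need
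about lifts. In Section~\ref{simp} we describe $S$ and state the theorem
precisely. After a small example, the proof is completed in Section~\ref{res}.

\section{Preliminaries.}\label{prel}

\subsection{Charts and arrows.}

Let $\M=(M,\mathcal U)$ be an orbifold of dimension $n$. Thus $M$ is paracompact
Hausdorff, and is covered by the charts $(\U,G,\varphi)$ of the atlas
$\mathcal U$. Here $G$ is a finite group of diffeomorphisms of a connected open
set $\U\subseteq\mathbb R^n$, and $\varphi$ identifies $\U/G$ with an open set
$U\subseteq M$. Embeddings of charts are smooth embeddings over $M$. Each point
of an overlap $U\cap V$ lies in a chart of $\mathcal U$ that embeds into both
$\U$ and $\V$. We use the standard rigidity of charts
(\cite[Lemma 2.11]{MM}; see also \cite{Sa,MP97}):
\begin{itemize}
\item[(R)] In any chart $(\U,G,\varphi)$, each germ of a local diffeomorphism of
$\U$ over $M$ is the germ of exactly one element of $G$.
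\end{itemize}

Let $\G_0$ be the disjoint union of the charts $\U$ of $\mathcal U$, and
$\varphi\colon\G_0\to M$ the projection. An {\it arrow} $p\to p'$ is the germ at
$p$ of a local diffeomorphism of $\G_0$ over $M$ which sends $p$ to $p'$. The
arrows, with the germ topology, form a topological groupoid
$s,t\colon\G_1\rightrightarrows\G_0$. Two points are joined by an arrow exactly
when they have the same image in $M$.

\begin{lemma}\label{arrows}
{\rm(i)} For charts $\U,\V$ in $\mathcal U$, the source map makes the arrows
from $\U$ to $\V$ a finite covering space of $\U\cap\varphi^{-1}(V)$.

{\rm(ii)} The arrows from a compact set $K\subseteq\G_0$ to a compact set
$L\subseteq\G_0$ form a compact set.
\end{lemma}

\begin{proof}
A point of $\U\cap\varphi^{-1}(V)$ has a neighborhood $N$ with an embedding
$\gamma\colon N\to\V$ over $M$. Let $H$ be the group of $\V$. By (R), the germs
of the maps $h\gamma$, $h\in H$, identify the space of arrows from $N$ to $\V$
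with $N\times H$. This gives (i). For (ii) we may assume $K\subseteq\U$ and
$L\subseteq\V$. The set in question is then closed in the part of this covering
that lies over the compact set $K\cap\varphi^{-1}\varphi(L)$.
\end{proof}

\subsection{Triangulations and lifts.}

Write $\iota(x)$ for the order of the isotropy group at $x\in M$, that is, of
the stabilizer of any point over $x$ in any chart. The next fact is well known
(cf.\ \cite{Ya}).

\begin{lemma}\label{cover}
Each $x\in M$ has a neighborhood on which $\iota\le\iota(x)$. Moreover, a chart
$\varphi\colon\U\to U$ is a covering map over any subset $Z\subseteq U$ on which
$\iota$ is constant.
\end{lemma}

\begin{proof}
Let $p\in\U$ lie over $x$. Choose a $G_p$-invariant open neighborhood $N$ of $p$
with $gN\cap N=\emptyset$ for $g\notin G_p$. Stabilizers of points of $N$ are
contained in $G_p$, so $\iota\le\iota(x)$ on $\varphi(N)$. If $x\in Z$, then
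$G_p$ fixes $N\cap\varphi^{-1}(Z)$ pointwise. As $\varphi$ is open, it maps each
of the disjoint translates of this set homeomorphically onto $\varphi(N)\cap Z$.
\end{proof}

Any triangulation of $M$ is locally finite, and its closed $n$-simplices cover
$M$, because $M$ is locally compact and contains a dense open $n$-manifold. As
in \cite[\S2.1]{MP}, a triangulation is called {\it adapted} if
\begin{itemize}
\item[(a)] each $n$-simplex $\sigma$ lies in a chart $U_\sigma$ of $\mathcal U$;
\item[(b)] each simplex $\tau$ has a proper, possibly empty, face $\tau'$ such
that the isotropy is constant on $\tau-\tau'$.
\end{itemize}
Such triangulations exist. Indeed, $M$ has a triangulation with constant
isotropy on each open simplex \cite{Ya,Gor}. Subdivide it until (a) holds, and
then once barycentrically. For (b), take $\tau'$ opposite to the vertex of
$\tau$ which is the barycenter of the largest old simplex.

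Fix an adapted triangulation, and in each simplex $\tau$ a vertex $v(\tau)$ at
which $\iota$ is maximal. A {\it lift} of $\tau\subseteq U$ to $\U$ is a
continuous section of $\varphi$ over $\tau$.

\begin{lemma}\label{lifts}
Let $\tau\subseteq U$ be a simplex. Then $\tau$ has a lift to $\U$. Two lifts to
$\U$ which agree at $x\in\tau$ agree on the whole segment $[x,v(\tau)]$.
\end{lemma}

\begin{proof}
By (b) and Lemma~\ref{cover} there is a section $b$ over the interior
$\tau^\circ$. Let $x\in\tau$, and surround the points of the finite fiber over
$x$ by small disjoint open sets $N_i\subseteq\U$. Since $\U\to U$ is a closed
map, $x$ has a convex neighborhood $O$ in $\tau$ whose preimage lies in
$\bigcup N_i$. The set $O\cap\tau^\circ$ is connected, so $b$ maps it into a
single $N_i$. Hence $b$ has a limit at every $x$, and these limits extend $b$ to
a lift.

For the second assertion, note that on the interior of any simplex
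\begin{equation}\label{min}
\iota=\text{the minimum of $\iota$ over the vertices of that simplex.}
\end{equation}
Indeed, the interior value is taken at some vertex by (b), and it is at most the
value at any vertex by Lemma~\ref{cover}. Moving from $x$ towards $v=v(\tau)$
can only add the vertex $v$ to the carrier of $x$, and this does not change the
minimum. So $\iota$ is constant on $[x,v)$, and $\varphi$ is a covering map over
$[x,v)$. The two lifts agree there by unique path lifting, and at $v$ by
continuity.
\end{proof}

\subsection{Sheaves and cohomology.}

A sheaf $\A$ on $\M$ consists of abelian sheaves $\A_{\U}$ on the charts and
isomorphisms $\A(\lambda)\colon\A_{\U}\to\lambda^*\A_{\V}$, functorial in the
embeddings $\lambda\colon\U\to\V$. Every arrow is a germ of
$\kappa\lambda^{-1}$ for two embeddings $\kappa,\lambda$ of one chart, and any
two such expressions have a common restriction. Letting the arrow act by
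$\A(\kappa)\A(\lambda)^{-1}$ gives the usual equivalent description
(cf.\ \cite{MP97,Mo}): $\A$ is a sheaf on $\G_0$ on which arrows $g\colon p\to p'$
act continuously by isomorphisms $\A_p\to\A_{p'}$.

Exactness is tested on stalks. The group $\Gamma(\M,\A)=\Hom(\mathbb Z,\A)$
consists of the invariant sections, and the $H^r(\M,-)$ are the right derived
functors of $\Gamma(\M,-)$. We call $\A$ {\it locally constant} if it is so on
$\G_0$. We will use the fact that a constant sheaf on a contractible compact
Hausdorff space has no higher cohomology \cite[II.11]{Br}.

\section{The simplicial set of an orbifold.}\label{simp}

\subsection{Definition and statement of the theorem.}

We recall the construction of \cite[\S2.1]{MP}. Let $S_0$ be the set of
$n$-simplices. For each $\sigma\in S_0$ choose a lift to $\U_\sigma$, written
$x\mapsto x_\sigma$, with image $\tilde\sigma$. Around each vertex $v$ choose a
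small chart $\U_v$, whose group $G_v$ fixes the point $\tilde v$ over $v$. For
each $\sigma\ni v$ choose an embedding
$\lambda_{\sigma,v}\colon\U_v\to\U_\sigma$ with
$\lambda_{\sigma,v}(\tilde v)=v_\sigma$. If $v\in\sigma_0\cap\sigma_1$, then by
(R) the assignment
\begin{equation}\label{bracket}
g\longmapsto[g]=\text{the germ of }
\lambda_{\sigma_0,v}\,g\,\lambda_{\sigma_1,v}^{-1}\text{ at }v_{\sigma_1}
\end{equation}
is a bijection from $G_v$ to the set of arrows $v_{\sigma_1}\to v_{\sigma_0}$.
For $v\in\sigma_0\cap\sigma_1\cap\sigma_2$ we have $[g][g']=[gg']$, with the
evident sources and targets.

An element of $S_k$ is a symbol
$$
\sigma_0\xleftarrow{\,g_1\,}\sigma_1\longleftarrow\cdots
\xleftarrow{\,g_k\,}\sigma_k ,
$$
where the $\sigma_i\in S_0$ have a nonempty intersection $\tau$, and
$g_i\in G_{v(\tau)}$. Degeneracies repeat a $\sigma_i$ and insert the label $1$.
The face $d_j$ is formed in two steps. First delete $\sigma_j$, dropping $g_1$
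if $j=0$, dropping $g_k$ if $j=k$, and replacing $g_j,g_{j+1}$ by $g_jg_{j+1}$
otherwise. Let $\rho\supseteq\tau$ be the intersection of the remaining
simplices. Then, in each remaining link $\sigma\xleftarrow{g}\sigma'$, replace
$g$ by its image under a map
$$
\mu=\mu_{\tau,\rho,\sigma,\sigma'}\colon G_{v(\tau)}\longrightarrow G_{v(\rho)},
$$
which will be defined in Section~\ref{mu}.

Let $\A$ be locally constant, and put $A_\sigma=\Gamma(\tilde\sigma,\A)$. Since
$\A$ is constant on $\tilde\sigma$, this group is identified with every stalk
$\A_{x_\sigma}$. So an arrow $x_{\sigma_1}\to x_{\sigma_0}$ induces an
isomorphism $A_{\sigma_1}\to A_{\sigma_0}$. The local system $A$ assigns to the
edge $\sigma_0\xleftarrow{g}\sigma_1$ the isomorphism induced by $[g]$. A
$k$-cochain $c$ assigns to each $z\in S_k$ an element of $A_{\sigma_0}$, and
\begin{equation}\label{delta}
(\delta c)(z)=z_{01}\cdot c(d_0z)+\sum_{j\ge1}(-1)^jc(d_jz),
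\end{equation}
where $z_{01}$ is the edge of $z$ joining its first two vertices. That $S$ is a
simplicial set and $A$ a local system will follow from Corollary~\ref{pi0}.

\begin{theorem}[Moerdijk--Pronk]\label{main}
For every orbifold $\M$ with an adapted triangulation, and every locally
constant sheaf $\A$ on $\M$, there is an isomorphism
$H^*(\M,\A)\cong H^*(S,A)$, natural in $\A$.
\end{theorem}

\subsection{Strings of arrows.}

A {\it $k$-string} over $x\in M$ consists of $n$-simplices
$\sigma_0,\dots,\sigma_k$ containing $x$, together with arrows
$$
x_{\sigma_0}\xleftarrow{\,g_1\,}x_{\sigma_1}\longleftarrow\cdots
\xleftarrow{\,g_k\,}x_{\sigma_k}.
$$
The $k$-strings form a subspace $X_k$ of $M\times S_0^{k+1}\times\G_1^k$, with
$S_0$ discrete. Dropping or composing arrows, and inserting identities, makes
$X_\bullet$ a simplicial space. It is the nerve considered in \cite[\S4.3]{MP}.

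\begin{prop}\label{star}
Fix $\sigma_0,\dots,\sigma_k\in S_0$ and a simplex
$\rho\subseteq\sigma_0\cap\dots\cap\sigma_k$. The space of strings with these
$\sigma_i$ over points of $\rho$ has finitely many components. Each projects
homeomorphically onto a closed subset of $\rho$ which is star-shaped about
$v(\rho)$. In particular, each contains exactly one string over $v(\rho)$.
\end{prop}

\begin{proof}
First allow the arrow $g_i$, with source $x_{\sigma_i}$, to end anywhere in
$\U_{\sigma_{i-1}}$. By Lemma~\ref{arrows}(i), the tuples $(x,g_1,\dots,g_k)$ of
this kind form a finite covering space of the simplex $\rho$, hence a finite
disjoint union of copies of $\rho$. On one such copy the $g_i$ are continuous
functions of $x$, and the strings are cut out by the equations
$$
t(g_i(x))=x_{\sigma_{i-1}}\qquad(i=1,\dots,k).
$$
The two sides of each equation are lifts of $\rho$ to the same chart. By
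Lemma~\ref{lifts}, the closed set of common solutions contains, with any point
$x$, the segment $[x,v(\rho)]$.
\end{proof}

\subsection{The maps $\mu$.}\label{mu}

Let $\tau\subseteq\rho\subseteq\sigma_0\cap\sigma_1$, and put $v=v(\tau)$,
$w=v(\rho)$. By Proposition~\ref{star}, for $g\in G_v$ the arrow $[g]$ extends
to a continuous family of arrows $x_{\sigma_1}\to x_{\sigma_0}$, $x\in[v,w]$.
The extension is unique by Lemma~\ref{arrows}(i). We define $\mu(g)\in G_w$ by
declaring that the arrow over $w$ is $[\mu(g)]$.

\begin{cor}\label{pi0}
Replacing each label $g_i$ by $[g_i]$ defines bijections $S_k\to\pi_0(X_k)$
which commute with faces and degeneracies. The isomorphism
$A_{\sigma_1}\to A_{\sigma_0}$ induced by a $1$-string depends only on its
component.
\end{cor}

\begin{proof}
Bijectivity follows from (\ref{bracket}) and Proposition~\ref{star}, applied to
the full intersection of the $\sigma_i$. Degeneracies correspond because $[1]$
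is an identity arrow when $\sigma_0=\sigma_1$. In the definition of $d_j$, the
first step is the face map of $X_\bullet$ on a string over $v(\tau)$, since
$[g][g']=[gg']$. The second step slides the resulting string to $v(\rho)$
within its component. Finally, the action of the arrows on $\A$ is continuous,
so the image of any $a\in A_{\sigma_1}$ in $A_{\sigma_0}$ is a locally constant
function of the $1$-string.
\end{proof}

\subsubsection{Remark.}
We check that $\mu$ is the map of \cite[\S2.2]{MP}, so that $S$ is exactly the
simplicial set of that paper. The definition there first treats the case that
$[v,w]$ lies in a chart $W$, with embeddings
$$
\U_v\xrightarrow{\ \alpha\ }\W\xleftarrow{\ \beta\ }\U_w,\qquad
\gamma_i\colon\W\longrightarrow\U_{\sigma_i}\quad(i=0,1).
$$
These are chosen so that a lift of $[v,w]$ runs from $\alpha(\tilde v)$ to
$\beta(\tilde w)$ and is carried into $\tilde\sigma_i$ by $\gamma_i$. Write
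$\gamma_i\alpha=\lambda_{\sigma_i,v}a_i$ and
$\gamma_i\beta=\lambda_{\sigma_i,w}b_i$, with $a_i\in G_v$ and $b_i\in G_w$.
The image $g'$ of $g$ is defined by requiring that one element $\ell$ of the
group of $\W$ satisfy
$$
\ell\,\alpha=\alpha\,a_0^{-1}ga_1,\qquad \ell\,\beta=\beta\,b_0^{-1}g'b_1 .
$$
These equations say that $\gamma_0\ell\gamma_1^{-1}$ has germ $[g]$ at
$v_{\sigma_1}$ and germ $[g']$ at $w_{\sigma_1}$. Its germs at the points
$x_{\sigma_1}$, $x\in[v,w]$, form a continuous family, so $g'=\mu(g)$ by
Lemma~\ref{arrows}(i). In the general case, \cite{MP} cuts $[v,w]$ into short
segments and composes the maps defined in this way for the pieces. This
concatenates the families of arrows, and so again gives $\mu$.

\section{Example: a cone point.}

Let the cyclic group $C_d=\langle\zeta\rangle$, $\zeta=e^{2\pi i/d}$, act on
$\mathbb C$, and surround the cone point $w$ of the quotient by three triangles
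$a,b,c$. Lift them side by side so that they fill the angle $2\pi/d$ at the
origin, and let the embeddings $\lambda_{\sigma,w}$ be inclusions. We can
arrange that $x_a=x_b$ on $a\cap b$, that $x_b=x_c$ on $b\cap c$, and that
$x_c=\zeta x_a$ on $a\cap c$.

The rotation $\zeta$ then gives an arrow $x_a\to x_c$ over each point of the
edge $a\cap c$, while the other $d-1$ rotations do so only over $w$. These
arrows thus form one edge and $d-1$ isolated points, and each component meets
the fiber over $w$ once. Sliding inwards from the outer vertex gives
$\mu(1)=\zeta$. On the other two edges $\mu(1)=1$. This recovers the maps $\mu$
for the teardrop orbifold in \cite[\S3.2]{MP}.

\section{A bar resolution for orbifolds.}\label{res}

\subsection{Coinduced sheaves.}

For $p\in\G_0$, let $P_p$ be the set of pairs consisting of an $n$-simplex
$\sigma$ containing $x=\varphi(p)$ and an arrow $h\colon x_\sigma\to p$. We
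denote such a pair simply by $h$. The set $P_p$ is finite and nonempty. Let
$Y_k\subseteq(S_0\times\G_1)^{k+1}$ be the space of tuples $y=(h_0,\dots,h_k)$
of such pairs with a common target $\pi(y)$. The map $\pi\colon Y_k\to\G_0$ has
fibers $P_p^{k+1}$.

The space $Y_k$ is Hausdorff by Lemma~\ref{arrows}(i). The map $\pi$ is proper,
by Lemma~\ref{arrows}(ii) and local finiteness of the triangulation. So the
points of a fiber have disjoint neighborhoods, and every neighborhood of the
fiber over $p$ contains the preimage of a neighborhood of $p$. Hence, for every
sheaf $E$ on $Y_k$,
\begin{equation}\label{stalk}
(\pi_*E)_p=\prod_{y\in P_p^{k+1}}E_y .
\end{equation}

Arrows act on $Y_k$ by composition on the left. Homogeneous and inhomogeneous
coordinates are related, as usual, by the maps
\begin{align*}
q&\colon Y_k\to X_k,& q(h_0,\dots,h_k)&=(h_0^{-1}h_1,\dots,h_{k-1}^{-1}h_k),\\
e&\colon X_k\to Y_k,& e(g_1,\dots,g_k)&=(1,g_1,g_1g_2,\dots,g_1\cdots g_k).
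\end{align*}
They satisfy $qe=\mathrm{id}$, $q(gy)=q(y)$ and $y=h_0\cdot eq(y)$. The
composite $f=\pi e\colon X_k\to\G_0$ sends a string over $x$ to $x_{\sigma_0}$.

For a sheaf $F$ on $X_k$, put $I(F)=\pi_*q^*F$. A section over an open set
$N\subseteq\G_0$ is a continuous family $c(y)\in F_{q(y)}$, for
$y\in\pi^{-1}(N)$. The rule $(gc)(y)=c(g^{-1}y)$ makes $I(F)$ a sheaf on $\M$.
Shapiro's lemma takes the following form.

\begin{lemma}\label{shapiro}
There is a natural isomorphism $H^*(\M,I(F))\cong H^*(X_k,F)$, given in degree
zero by $c\mapsto c\circ e$.
\end{lemma}

\begin{proof}
A morphism $\B\to I(F)$ of sheaves on $\M$ is a continuous family of
homomorphisms $u_y\colon\B_{\pi(y)}\to F_{q(y)}$ such that $u_{gy}(gb)=u_y(b)$.
Such a family can be prescribed by any continuous family along $e(X_k)$, and is
then given by $u_y(b)=u_{eq(y)}(h_0^{-1}b)$. Therefore
$$
\Hom(\B,I(F))=\Hom(f^*\B,F).
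$$
Taking $\B=\mathbb Z$ gives the assertion in degree zero. The functor $I$
preserves injectives, since its left adjoint $f^*$ is exact, and it is itself
exact by (\ref{stalk}). So it carries an injective resolution of $F$ to an
injective resolution of $I(F)$ with the same global sections.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}

For $\pi\colon Y_k\to\G_0$, put $\C^k=\pi_*\pi^*\A$. Its sections are the
continuous families $c(y)\in\A_{\pi(y)}$, and arrows act by
$(gc)(y)=g\cdot c(g^{-1}y)$. Consider the complex of sheaves on $\M$
\begin{equation}\label{bar}
0\longrightarrow\A\longrightarrow\C^0\xrightarrow{\ \delta\ }\C^1
\xrightarrow{\ \delta\ }\cdots,
\end{equation}
where $\A\to\C^0$ is pullback along $\pi$, and
$$
(\delta c)(h_0,\dots,h_{k+1})=\sum_j(-1)^j\,c(h_0,\dots,\widehat{h_j},\dots,h_{k+1}).
$$

{\it The complex is exact.} By (\ref{stalk}), its stalk at $p$ is
$$
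0\longrightarrow\A_p\longrightarrow\Map(P_p,\A_p)\longrightarrow
\Map(P_p^2,\A_p)\longrightarrow\cdots .
$$
Inserting a fixed element of $P_p$ as first argument is a contracting homotopy.

{\it The sheaves $\C^k$ are acyclic.} Replacing $c(y)$ by $h_0^{-1}\cdot c(y)$
identifies $\C^k$ with $I(f^*\A)$. By Proposition~\ref{star} and
Corollary~\ref{pi0}, $X_k$ is a topological sum of compact contractible spaces,
one for each $z\in S_k$. On each of them $f$ takes values in $\tilde\sigma_0$,
so $f^*\A$ is constant with value $A_{\sigma_0}$. Lemma~\ref{shapiro} now gives
$$
H^r(\M,\C^k)=0\quad(r>0),\qquad
\Gamma(\M,\C^k)=\prod_{z\in S_k}A_{\sigma_0}=C^k(S,A),
$$
the latter by $c\mapsto\bar c=c\circ e$.

{\it The differentials agree.} Let $\xi=(g_1,\dots,g_{k+1})$ be a string.
Omitting the $j$-th entry of $e(\xi)$ gives $e(d_j\xi)$ for $j\ge1$, and
$g_1\cdot e(d_0\xi)$ for $j=0$. So an invariant section $c$ satisfies
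$$
\overline{\delta c}\,(\xi)=g_1\cdot\bar c(d_0\xi)+\sum_{j\ge1}(-1)^j\,\bar c(d_j\xi).
$$
By Corollary~\ref{pi0}, this is the differential (\ref{delta}).

Thus (\ref{bar}) is an acyclic resolution of $\A$, functorial in $\A$, whose
complex of global sections is $C^\bullet(S,A)$. It follows that
$H^*(\M,\A)\cong H^*(S,A)$, naturally in $\A$.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{BL} E. Becerra and E. Lupercio, Regular bundles on orbifolds: a short
proof of presentability, arXiv:2609.08125 (2026).
\bibitem{Br} G.E. Bredon, {\it Sheaf Theory}, 2nd ed., Springer, 1997.
\bibitem{De} P. Deligne, Th\'eorie de Hodge III, {\it Publ. Math. IH\'ES} 44
(1974), 5--77.
\bibitem{Go} R. Godement, {\it Topologie alg\'ebrique et th\'eorie des
faisceaux}, Hermann, 1958.
\bibitem{Gor} R.M. Goresky, Triangulation of stratified objects, {\it Proc.
Amer. Math. Soc.} 72 (1978), 193--200.
\bibitem{Ha} A. Haefliger, Groupo\"{\i}des d'holonomie et classifiants,
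{\it Ast\'erisque} 116 (1984), 70--97.
\bibitem{Ha2} A. Haefliger, Extension of complexes of groups, {\it Ann. Inst.
Fourier} 42 (1992), 275--311.
\bibitem{Mo} I. Moerdijk, Orbifolds as groupoids: an introduction,
arXiv:math/0203100 (2002).
\bibitem{MM} I. Moerdijk and J. Mr\v{c}un, {\it Introduction to Foliations and
Lie Groupoids}, Cambridge University Press, 2003.
\bibitem{MP97} I. Moerdijk and D.A. Pronk, Orbifolds, sheaves and groupoids,
{\it K-Theory} 12 (1997), 3--21.
\bibitem{MP} I. Moerdijk and D.A. Pronk, Simplicial cohomology of orbifolds,
{\it Indag. Math.} 10 (1999), 269--293. Section numbers refer to
arXiv:q-alg/9708021.
\bibitem{Sa} I. Satake, On a generalization of the notion of manifold, {\it Proc.
Nat. Acad. Sci. USA} 42 (1956), 359--363.
\bibitem{Ya} C.T. Yang, The triangulability of the orbit space of a
differentiable transformation group, {\it Bull. Amer. Math. Soc.} 69 (1963),
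405--408.
\end{thebibliography}

\end{document}
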